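\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\hh}{\mathfrak h}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ti}{\widetilde\imath}
\newcommand{\tpsi}{\widetilde\psi^{*}}
\newcommand{\hpsi}{\widehat\psi^{*}}
\newcommand{\hphi}{\widehat\varphi}

\begin{document}

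\title{The nonlinear Poincar\'e flow near arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compactify the rescaled nonlinear Poincar\'e flow of every $C^k$ vector field, $k\geq 1$, on a closed manifold. This removes the non-degeneracy assumption from a theorem of Crovisier and Yang. The model depends continuously on the vector field. In it, the regular set is a union of leaves of a compact lamination carrying a nonsingular flow, and compatible identifications exist along all the leaves, including those above the singularities. We also show that, if one singularity has an eigenvalue off the imaginary axis, then no compactification has compatible identifications between all pairs of close points.
\smallskip

\noindent
\emph{Mathematics Subject Classification:} 37C10, 37D30.\\
\emph{Keywords:} Vector field, Poincar\'e flow, degenerate singularity, lamination.
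\end{abstract}

\section{Introduction}

The dynamics of a flow near a regular orbit can be read on small transverse discs, through the holonomy maps. Over a compact set without singularities these maps form a compact family, and many arguments for diffeomorphisms carry over. This fails when regular orbits accumulate on a zero of the vector field, as they do in the Lorenz attractor. Crovisier and Yang~\cite{CY} restored the compactness for vector fields whose zeros are non-degenerate. We do it here for all vector fields.

Let $(M,g)$ be a smooth closed Riemannian manifold of dimension $d$ and let $\cX^k(M)$ be its space of $C^k$ vector fields, $k\geq 1$. A field $X\in\cX^k(M)$ has a flow $(\varphi_t)_{t\in\RR}$, a tangent flow $\Phi_t=D\varphi_t$ and a set of zeros $\Sing(X)$. For $\Lambda\subset M$ we write $\Lambda_\reg=\Lambda\setminus\Sing(X)$. The normal bundle $\cN\to M_\reg$ has fibers $\cN_x=X(x)^\perp$. For $u\in\cN_x$ near $0$, the orbit of $\exp_x(u)$ crosses the normal disc at $\varphi_t(x)$ at a time close to $t$, in a point $\exp_{\varphi_t(x)}(\psi_t(u))$. This defines the \emph{nonlinear Poincar\'e flow} $\psi$. Its domain shrinks near $\Sing(X)$, which leads to the \emph{rescaled nonlinear Poincar\'e flow}
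$$\psi^*_t(u)=\|X(\varphi_t(x))\|^{-1}\,\psi_t(\|X(x)\|\,u).$$

The next two definitions come from~\cite{CY}. A family of $C^k$ maps is called continuous if its derivatives of order at most $k$ are jointly continuous in the variable and the parameter.

\begin{Definition}\label{d.flow}
Let $\cN\to K$ be a Riemannian vector bundle over a compact metric space with a continuous flow $\varphi$. A \emph{local $C^k$ fibered flow} is a continuous family of $C^k$ diffeomorphisms $\psi_t\colon\cN_x\to\cN_{\varphi_t(x)}$ sending $0$ to $0$ such that, for some $\beta_0>0$, one has $\psi_{t_1+t_2}(u)=\psi_{t_2}(\psi_{t_1}(u))$ whenever $\psi_{rt_1}(u)$ and $\psi_{rt_2}(\psi_{t_1}(u))$ have norm at most $\beta_0$ for all $r\in[0,1]$. If this identity holds for all $u,t_1,t_2$, we speak of a \emph{$C^k$ fibered flow}.
\end{Definition}

\begin{Definition}\label{d.ident}
Let $U\subset K$ be open and let $D$ be a distance on $K$, possibly taking the value $+\infty$. A \emph{$C^k$ identification on $(U,D)$} is a family of $C^k$ diffeomorphisms $\hh_{y,x}\colon\cN_y\to\cN_x$, indexed by the $D$-close pairs of points of $U$ and continuous for the topology of $K\times K$, such that for some $r_0,\beta_0>0$,
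$$\hh_{z,x}\circ\hh_{y,z}(u)=\hh_{y,x}(u)\quad\text{if } D(z,x),D(z,y)<r_0\text{ and }\|u\|<\beta_0.$$
\end{Definition}

In~\cite{CY}, $D$ is always the metric of $K$. An identification is \emph{compatible} with a local fibered flow if it satisfies four axioms modelled on the holonomy of a flow; they are recalled in Section~\ref{s.ident}.

Let $\Lambda$ be a compact invariant set. By a \emph{compact model over $\Lambda$} we mean a local fibered flow $\psi'$ on a bundle $\cN'\to K$, together with:
\begin{itemize}
\item[--] a topological embedding $i'\colon\Lambda_\reg\to K$ with open image, which conjugates the base flows;
\item[--] an isometric bundle isomorphism $I'$ over $i'$ such that $\psi'_t(I'u)=I'\psi^*_t(u)$ when $|t|\leq 1$ and $\|u\|$ is below a positive constant.
\end{itemize}
The main theorem of~\cite{CY} assumes that $DX(\sigma)$ is invertible at each singularity in $\Lambda$. It gives a $C^k$ compact model and, on each open set whose closure is contained\footnote{The statement in~\cite{CY} reads ``disjoint from''; the proof in Section~8 there shows that ``contained in'' is meant.} in $i'(\Lambda_\reg)$, an identification which is compatible after a linear change of time.

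In our main result nothing is assumed on the singularities: they may be degenerate, flat or non-isolated. Moreover the identifications are no longer confined to the regular part.

\begin{maintheorem}
Let $(M,g)$ be a closed Riemannian manifold of dimension $d$. There are a closed Riemannian manifold $W$, a smooth fibration $p\colon W\to M$ and a smooth Riemannian vector bundle $\widehat\cN\to W$ of rank $d-1$ with the following property.

Every $X\in\cX^k(M)$, $k\geq1$, determines a flow $\hphi$ on $W$ without fixed points and a $C^k$ fibered flow $\hpsi$ on $\widehat\cN$ over $\hphi$. Both are $C^{k-1}$ on the total spaces, they form continuous families as $X$ varies in $\cX^k(M)$, and:
\begin{enumerate}
\item There is a $C^k$ section $i\colon M_\reg\to W$ of $p$ which conjugates $\varphi$ to $\hphi$. For every compact invariant set $\Lambda$, the set $i(\Lambda_\reg)$ is open in its closure $\widehat\Lambda$.
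\item There are an isometric bundle isomorphism $I\colon\cN\to\widehat\cN|_{i(M_\reg)}$ over $i$ and, for each $T>0$, a number $\beta(T)>0$ such that $\hpsi_t(Iu)=I\psi^*_t(u)$ for $|t|\leq T$ and $\|u\|\leq\beta(T)$.
\item The compact set $\widehat M$ has a lamination $\cF$ by $d$-dimensional Riemannian manifolds. Each leaf is invariant, and $\hphi$ is generated on it by a unit $C^k$ vector field. The map $i$ is an isometry from $(M_\reg,g/\|X\|^2)$ onto a union of leaves.
\item Let $d_\cF$ be the distance along the leaves and $d_W$ the distance of $W$. There are $C>0$ and a $C^k$ identification on the whole of $(\widehat M,d_\cF)$ which is compatible with $(\hpsi_{Ct})_{t\in\RR}$. It restricts to a compatible identification on $(\widehat U,d_W)$ for each open set $\widehat U\subset\widehat\Lambda$ whose closure is contained in $i(\Lambda_\reg)$.
\end{enumerate}
The numbers $\beta(T)$ and $C$, and the constants in the compatibility on $(\widehat M,d_\cF)$, depend on $X$ only through an upper bound for $\|X\|_{C^1}$.
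\end{maintheorem}

Restricting to $\widehat\Lambda$, items 1 and 2 and the last sentence of item 4 give all the conclusions of the theorem of Crovisier and Yang, for every $X$ and every $\Lambda$. Item~3 and the first part of item~4 go beyond that theorem even for hyperbolic singularities.

One would like to have more: an identification on the whole model for its own metric, as for a flow without singularities. This is impossible, whichever model is used.

\begin{Theorem}\label{t.obstruction}
Let $\sigma$ be a singularity of a $C^1$ vector field $X$ such that $DX(\sigma)$ has an eigenvalue with positive (resp.\ negative) real part. Let $\Lambda$ be a compact invariant set containing the strong unstable (resp.\ stable) manifold associated with all these eigenvalues. Then no compact model $(K,\psi')$ over $\Lambda$ has an identification on $U=K$, for the metric of $K$, which is compatible with $(\psi'_{Ct})_{t\in\RR}$ for some $C>0$.
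\end{Theorem}

This applies to the Lorenz attractor, and to $\Lambda=M$ as soon as one singularity is hyperbolic. In particular $d_\cF$ cannot be replaced by $d_W$ in the first part of item~4. The assumption on the eigenvalues cannot be omitted, see Remark~\ref{r.rotation}.

Let us compare with earlier constructions. The rescaling is due to Liao~\cite{L2}. Li, Gan and Wen~\cite{LGW} extended the \emph{linear} Poincar\'e flow over the bundle of directions of $M$. Gan and Yang~\cite{GY} proved uniform $C^1$ estimates for $\psi^*$, and Wen and Wen~\cite{WW} gave a rescaled flow box theorem, of which Lemma~\ref{l.box} is a version. See~\cite{LL} for a recent use of these estimates. The compactification of~\cite{CY}, which first appeared in~\cite{CY0}, blows up each singularity $\sigma$. It uses that $\|X(x)\|$ is comparable to the distance from $x$ to $\sigma$, and this is equivalent to non-degeneracy. Under the same assumption, Xiao~\cite{X} showed that the extension above $\sigma$ is that of the linearized field. For $C^{1+\alpha}$ vector fields with arbitrary singularities, Buzzi, Crovisier, Lima, Luo and Yang~\cite{BCLLY} use a complete metric comparable to $g/\|X\|^2$ to view $X$ as a nonsingular field on a \emph{non-compact} manifold of controlled geometry. Item~3 is a compact counterpart of their construction. It is also an analogue, for flows, of the theorem of \'Alvarez L\'opez and Barral Lij\'o~\cite{AB} that manifolds of bounded geometry are leaves of compact laminations.

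The proof has two steps. We first write $\psi^*$ as the solution of a differential equation, in the spirit of Liao's standard systems~\cite{L1}, in a form which contains no division by $\|X\|$. This equation makes sense over the whole unit tangent bundle. Above a singularity it describes an affine vector field, and the symmetries of affine fields prevent the limit charts from being injective. As in~\cite{AB}, such symmetries have to be broken. We do this explicitly, by recording the position and the speed $(x,\|X(x)\|)$ through a locally free action of the group of homotheties and translations.

\paragraph{Notations.}
We keep the following conventions.
\begin{enumerate}
\item Objects over $T^1M$ carry a tilde and objects over $W$ carry a hat.
\item By Nash's theorem~\cite{N}, $M$ is isometrically embedded in some $\RR^n$. All tangent spaces are seen inside $\RR^n$, and $\id$ also denotes their inclusion.
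\item We set $\|X\|_{C^1}=\max\|X\|+\max\|\nabla X\|$. A positive constant is \emph{uniform} if it depends only on the choices made for $M$ and on an upper bound for $\|X\|_{C^1}$. The constants in $O(\cdot)$ are uniform. Until the end of Section~\ref{s.existence}, \emph{small} means less than a suitable uniform constant, unless another dependence is indicated.
\item $\kappa\colon[0,\infty)\to[0,1]$ is a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
\end{enumerate}

\section{Dynamics on the unit tangent bundle}

\subsection{The \emph{unit tangent flow} $(\widetilde\varphi_t)_{t\in\RR}$ on $T^1M$}
For $\xi=(x,e)\in T^1M$ we set
$$A=\nabla X(x),\qquad \lambda=\langle Ae,e\rangle,\qquad s=\langle X(x),e\rangle,\qquad a_t=\|\Phi_te\|.$$
The unit tangent flow is $\widetilde\varphi_t(\xi)=\xi_t=(x_t,e_t)=(\varphi_t(x),\Phi_te/a_t)$. We write $A_t,\lambda_t,s_t$ for the values of $A,\lambda,s$ at $\xi_t$. The variational equation $\frac D{dt}\Phi_te=A_t\Phi_te$ gives
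\begin{equation}\label{e.unit}
\dot a_t=\lambda_ta_t,\qquad \frac{De_t}{dt}=A_te_t-\lambda_te_t.
\end{equation}
The map $\ti(x)=(x,X(x)/\|X(x)\|)$, defined on $M_\reg$, conjugates $\varphi$ to $\widetilde\varphi$. If $\xi=\ti(x)$, then
\begin{equation}\label{e.regular}
s_t=\|X(x_t)\|=a_ts,\qquad \dot x_t=s_te_t,\qquad \dot s_t=\lambda_ts_t.
\end{equation}

\subsection{The \emph{normal bundle} $\widetilde\cN$}\label{ss.normal}
Let $\widetilde\cN_\xi$ be the orthogonal complement of $e$ in $T_xM$, and let $Q_\xi\colon\RR^n\to\widetilde\cN_\xi$ be the orthogonal projection. This smooth bundle does not depend on $X$, and $\widetilde\cN_{\ti(x)}=\cN_x$.

Consider along $\xi_t$ the linear equation $\frac{Du}{dt}=-\langle u,A_te_t\rangle e_t$. By~\eqref{e.unit} its solutions satisfy $\frac d{dt}\langle u,e_t\rangle=-\lambda_t\langle u,e_t\rangle$. A solution which starts in $\widetilde\cN_\xi$ therefore stays orthogonal to $e_t$, and then has constant norm. This defines a continuous family of linear isometries $R_t\colon\widetilde\cN_\xi\to\widetilde\cN_{\xi_t}$.

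\section{A blowup without fixed points}\label{s.blowup}

\subsection{The manifold $W$}
Let $\mathbb G=\RR^n\times(0,\infty)$ be the group with law $(b,a)(b',a')=(b+ab',aa')$. We need a closed manifold $Z$ with a smooth right action of $\mathbb G$ whose orbit maps are immersions. The weak unstable foliation of a suspended toral automorphism is a classical example, which we recall.

Let $\omega\in\RR^2$ be an eigenvector of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ for the eigenvalue $\mu>1$, and let $B$ be the automorphism of $\TT^{2n}$ given by $n$ copies of this matrix. The homomorphism $j\colon\RR^n\to\TT^{2n}$, $j(b)=(b_1\omega,\dots,b_n\omega)$, is an immersion and satisfies $Bj(b)=j(\mu b)$. The formula
$$(q,c)\cdot(b,a)=(q+j(cb),ca)$$
defines a right action on $\TT^{2n}\times(0,\infty)$ whose orbit maps are immersions. It commutes with $(q,c)\mapsto(Bq,\mu c)$, and we let $Z$ be the quotient by this map.

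We set $W=T^1M\times Z$, with any Riemannian metric. Let $p\colon W\to M$ be the projection and $\widehat\cN$ the pull-back of $\widetilde\cN$. Any object indexed by $\xi$ will also be indexed by $w=(\xi,z)$.

\subsection{The \emph{extended flow} $(\hphi_t)_{t\in\RR}$ on $W$}
Define
$$c_t(\xi)=\Big(\int_0^t\Phi_re\,dr,\ a_t\Big)\in\mathbb G,\qquad \hphi_t(\xi,z)=(\xi_t,\,z\cdot c_t(\xi)).$$
Since $a_t\Phi_re_t=\Phi_{t+r}e$, we have $c_{t+t'}(\xi)=c_t(\xi)c_{t'}(\xi_t)$. Hence $\hphi$ is a $C^{k-1}$ flow, which depends continuously on $X$. The derivative of $c_t(\xi)$ at $t=0$ is $(e,\lambda)\neq0$, so $\hphi$ has no fixed point.

\subsection{The embedding of the regular set}\label{ss.embedding}
Fix $z_0\in Z$. For $x\in M_\reg$ we set $\Gamma(x)=(x,\|X(x)\|)\in\mathbb G$ and
$$i(x)=(\ti(x),\,z_0\cdot\Gamma(x)).$$
For two regular points,
\begin{equation}\label{e.Gamma}
\Gamma(x)^{-1}\Gamma(y)=\Big(\frac{y-x}{\|X(x)\|},\ \frac{\|X(y)\|}{\|X(x)\|}\Big).
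\end{equation}
When $y=\varphi_t(x)$ this equals $c_t(\ti(x))$, because $\Phi_rX(x)=X(\varphi_r(x))$. Thus $i\circ\varphi_t=\hphi_t\circ i$.

Let $\Lambda$ be compact and invariant, and let $\widehat\Lambda$ be the closure of $i(\Lambda_\reg)$. As $i$ is a continuous section of $p$ over $M_\reg$, we have $\widehat\Lambda\cap p^{-1}(M_\reg)=i(\Lambda_\reg)$. This set is open in $\widehat\Lambda$.

\section{Rescaled vector fields}

\subsection{The \emph{rescaled vector fields} $Y_\xi$}
Fix $\iota>0$ less than the injectivity radius. On the ball $\|a\|\leq\iota$ of $T_xM$, let
$$X_x(a)=D\exp_x(a)^{-1}X(\exp_xa).$$
Then $X_x(0)=X(x)$, $DX_x(0)=A$ and $\|DX_x\|\leq c_M\|X\|_{C^1}$, where $c_M$ depends only on $M$. Put
$$\beta_X=\frac{\min(\iota/3,\ 1/(6c_M))}{1+\|X\|_{C^1}}.$$
For \emph{every} $\xi=(x,e)\in T^1M$ and for $v\in T_xM$ with $\|v\|\leq3\beta_X$, we define
\begin{equation}\label{e.Y}
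Y_\xi(v)=e+\int_0^1DX_x(rsv)\,v\,dr.
\end{equation}
This equals $e+(X_x(sv)-X_x(0))/s$ if $s\neq0$, and $e+Av$ if $s=0$. In both cases
$$Y_\xi(0)=e,\qquad DY_\xi(v)=DX_x(sv).$$
So no derivative is lost: $(Y_\xi)$ is a continuous family of $C^k$ vector fields, with parameters $(X,\xi)\in\cX^k(M)\times T^1M$. It is $C^{k-1}$ in $(\xi,v)$. Moreover $DY_\xi=O(1)$ and $\|Y_\xi-e\|\leq1/2$. Two cases have a geometric meaning.
\begin{itemize}
\item[--] If $\xi=\ti(x)$, then $Y_\xi(v)=X_x(sv)/s$. This is the pull-back of $X$ by the rescaled chart $\chi_x(v)=\exp_x(\|X(x)\|v)$.
\item[--] If $x$ is a singularity, then $Y_\xi(v)=e+Av$. This affine field has the complete flow
\begin{equation}\label{e.affine}
\phi^\xi_\tau(v)=\Phi_\tau v+\int_0^\tau\Phi_re\,dr.
\end{equation}
It need not be conjugate to the linear field $v\mapsto Av$, since $e$ may lie outside the image of $A$.
\end{itemize}

\subsection{The \emph{flow boxes} $F_\xi$}
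Let $\phi^\xi$ be the local flow of $Y_\xi$. For small $u\in\widetilde\cN_\xi$ and small $t$ we set $F_\xi(u+te)=\phi^\xi_t(u)$.

\begin{Lemma}\label{l.box}
There is a uniform $\beta_1<\beta_X/4$ such that the maps $F_\xi$ form a continuous family of $C^k$ embeddings of $B(0,2\beta_1)\subset T_xM$. They fix $0$, their images contain $B(0,\beta_1)$, and $F_\xi^{\pm1}$ are $2$-Lipschitz. Moreover $DF_\xi^{\pm1}(v)=\id+O(\|v\|)$.
\end{Lemma}
\begin{proof}
At $v=u+te$, the derivative with respect to $t$ is $Y_\xi(F_\xi(v))=e+O(\|v\|)$. The derivative with respect to $u$ is $\id+O(|t|)$ by Gronwall's lemma. Hence $\|DF_\xi-\id\|\leq1/4$ on a uniform ball, and the inverse function theorem applies.
\end{proof}

\section{Compactification of the nonlinear Poincar\'e flow}

\subsection{The \emph{extended rescaled nonlinear Poincar\'e flow}}
Along a curve $(x_t,v_t)$ in $TM$ with $\|v_t\|\leq\iota$, we can write
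\begin{equation}\label{e.H}
\frac d{dt}\exp_{x_t}(v_t)=D\exp_{x_t}(v_t)\Big[H_{x_t}(v_t)\,\dot x_t+\frac{Dv_t}{dt}\Big].
\end{equation}
Here $H_x(v)$ is an endomorphism of $T_xM$ which is smooth in $(x,v)$, depends only on the metric, and satisfies $H_x(0)=\id$. For $u\in\widetilde\cN_\xi$ with $\|u\|\leq3\beta_X$, we define
$$\Theta_\xi(u)=\frac{\langle H_x(su)e,e\rangle-\langle u,Ae\rangle}{\langle Y_\xi(u),e\rangle},\qquad
G_\xi(u)=\Theta_\xi(u)\,Y_\xi(u)-H_x(su)e-\lambda u.$$
The denominator is at least $1/2$, so $\Theta$ and $G$ have the same regularity as $Y$. We have
\begin{equation}\label{e.estimates}
\Theta_\xi(u)=1+O(\|u\|),\qquad G_\xi(u)=O(\|u\|),\qquad\langle G_\xi(u),e\rangle=-\langle u,Ae\rangle.
\end{equation}
Along each orbit $\xi_t$ we consider the following equation for $u\in\widetilde\cN_{\xi_t}$:
\begin{equation}\label{e.ode}
\frac{Du}{dt}=-\langle u,A_te_t\rangle e_t+\kappa(\|u\|/\beta_X)\,Q_{\xi_t}G_{\xi_t}(u).
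\end{equation}
By~\eqref{e.estimates}, it reads $\frac{Du}{dt}=G_{\xi_t}(u)$ when $\|u\|\leq\beta_X$.

\begin{Proposition}\label{p.flow}
The solutions of~\eqref{e.ode} define a $C^k$ fibered flow $\tpsi$ on $\widetilde\cN$ over $\widetilde\varphi$. It is $C^{k-1}$ on the total space, and it is a continuous family of $C^k$ maps with parameters $(X,t,\xi)$. There is a uniform $L>1$ such that $\|\tpsi_t(u)\|\leq L^{|t|}\|u\|$.
\end{Proposition}
\begin{proof}
Write $u=R_t\bar u$, with $R_t$ as in Section~\ref{ss.normal}. The equation becomes
$$\dot{\bar u}=\kappa(\|\bar u\|/\beta_X)\,R_t^{-1}Q_{\xi_t}G_{\xi_t}(R_t\bar u)$$
on the fixed vector space $\widetilde\cN_\xi$. The right-hand side is supported in $\|\bar u\|\leq2\beta_X$ and is $O(\|\bar u\|)$. Its derivatives in $\bar u$ of order at most $k$ are continuous in $(X,t,\xi,\bar u)$. Hence the solutions are unique and global, and they give a continuous family of $C^k$ diffeomorphisms fixing $0$. Gronwall's lemma gives the bound. Equation~\eqref{e.ode} depends on $t$ only through $\xi_t$, so uniqueness gives the flow property. Finally, for $k\geq2$, equations~\eqref{e.unit} and~\eqref{e.ode} define a $C^{k-1}$ vector field on the total space, whose flow is $C^{k-1}$.
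\end{proof}

We now identify this flow, both at regular points and at singularities.

\begin{Proposition}\label{p.meaning}
Let $u\in\widetilde\cN_\xi$ and let $J\ni0$ be an interval on which $u_t=\tpsi_t(u)$ has norm at most $\beta_X$. For $t\in J$, set
$$\theta_u(t)=\int_0^t\Theta_{\xi_r}(u_r)\,dr.$$
\begin{enumerate}
\item[\rm(a)] If $\xi=\ti(x)$, then $\chi_{x_t}(u_t)=\varphi_{\theta_u(t)}(\chi_x(u))$.
\item[\rm(b)] If $x\in\Sing(X)$, then $u_t=\phi^{\xi_t}_{\theta_u(t)-t}(\Phi_tu/a_t)$, with $\phi^{\xi_t}$ given by~\eqref{e.affine}.
\end{enumerate}
\end{Proposition}
\begin{proof}
(a) Let $y_t=\exp_{x_t}(s_tu_t)$. By~\eqref{e.regular} and~\eqref{e.H},
\begin{align*}
\dot y_t&=s_t\,D\exp_{x_t}(s_tu_t)\big[H_{x_t}(s_tu_t)e_t+\lambda_tu_t+G_{\xi_t}(u_t)\big]\\
&=\Theta_{\xi_t}(u_t)\,D\exp_{x_t}(s_tu_t)\big[s_tY_{\xi_t}(u_t)\big]=\Theta_{\xi_t}(u_t)\,X(y_t).
\end{align*}
Hence $y_t=\varphi_{\theta_u(t)}(y_0)$.

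(b) Now $x_t=x$ and $s_t=0$. Let $\gamma_t=\int_0^t\Phi_re\,dr$, so that $\dot\gamma_t=a_te_t=e+A\gamma_t$. The curve $y_t=\gamma_t+a_tu_t$ in $T_xM$ satisfies
$$\dot y_t=a_t\big[e_t+\lambda_tu_t+G_{\xi_t}(u_t)\big]=\Theta_{\xi_t}(u_t)\,a_t(e_t+Au_t)=\Theta_{\xi_t}(u_t)\,(e+Ay_t).$$
Hence $y_t=\phi^\xi_{\theta_u(t)}(u)$. With $\tau=\theta_u(t)-t$, this reads
$a_tu_t=\Phi_\tau\Phi_tu+\int_0^\tau\Phi_r\Phi_te\,dr$. It remains to divide by $a_t$.
\end{proof}

When $A$ is invertible and $e=Av/\|Av\|$, the integral can be computed, and (b) becomes the formula of~\cite[Theorem 6.5]{CY}.

\subsection{Proof of the Main Theorem (items 1 and 2)}
The manifold $W$, the flow $\hphi$ and item~1 were obtained in Section~\ref{s.blowup}. Let $\hpsi$ be the pull-back of $\tpsi$ to $\widehat\cN$, and let $I$ be the identity map from $\cN_x$ to $\widehat\cN_{i(x)}$. Proposition~\ref{p.flow} gives the regularity and the continuity in $X$.

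If $\|u\|\leq L^{-T}\beta_1$, Proposition~\ref{p.meaning}(a) applies on $[-T,T]$. It says that the orbit of $\exp_x(\|X(x)\|u)$ crosses the normal disc at $x_t$ in the point $\exp_{x_t}(\|X(x_t)\|u_t)$. The crossing time $\theta_u(t)$ is continuous in $t$ and equals $t+O(TL^T\|u\|)$. Thus $u_t=\psi^*_t(u)$ on a ball whose radius $\beta(T)$ is uniform for fixed $T$. \qed

\subsection{A consequence for families of vector fields}
A continuous family over a compact parameter space is uniformly continuous. We thus get the following version of~\cite[Theorem 6.6]{CY}, with oriented directions. It needs no assumption on the singularities, and it holds across their bifurcations.

\begin{Corollary}
Let $\cX\subset\cX^k(M)$ be compact and let $T>0$. There is $\beta>0$ such that the restriction of $\psi^*_t$ to $B(0,\beta)\subset\cN_x$ depends uniformly continuously, for the $C^k$ topology, on
$$\big(X,\ t,\ X(x)/\|X(x)\|\big)\in\cX\times[-T,T]\times T^1M.$$
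\end{Corollary}

\section{The lamination}

\subsection{The \emph{plaques} $P_w$}
Let $w=(x,e,z)\in W$ and let $v\in T_xM$ with $\|v\|\leq3\beta_X$. We set
$$x_v=\exp_x(sv),\qquad V(v)=D\exp_x(sv)\,Y_w(v),\qquad E(v)=\int_0^1D\exp_x(rsv)\,v\,dr\in\RR^n.$$
The vector $V(v)\in T_{x_v}M$ is not zero. The \emph{plaque} at $w$ is the map
$$P_w(v)=\Big(x_v,\ \frac{V(v)}{\|V(v)\|},\ z\cdot\big(E(v),\|V(v)\|\big)\Big)\in W.$$
These maps form a continuous family of $C^k$ maps, and $P_w(0)=w$. We endow the domain of $P_w$ with the Riemannian metric
$$|\zeta|_{w,v}=\|D\exp_x(sv)\,\zeta\|\,/\,\|V(v)\|,$$
for which $Y_w$ is a unit vector field. Finally, for small $v$ and small $u\in T_{x_v}M$, we set
$$T_{w,v}(u)=v+\|V(v)\|\int_0^1D(\exp_x^{-1}\circ\exp_{x_v})\big(rs\|V(v)\|u\big)\,u\,dr\ \in T_xM.$$
This is a continuous family of smooth maps, and $T_{w,v}(0)=v$.

\begin{Lemma}\label{l.plaques}
There is a uniform $\beta_2<\beta_X$ such that, for $w\in\widehat M$ and on the balls of radius $\beta_2$:
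\begin{enumerate}
\item[\rm(a)] $P_w$ is a $C^k$ embedding with values in $\widehat M$. It is bi-Lipschitz for $d_W$ with a uniform constant, and $\frac12\|\zeta\|\leq|\zeta|_{w,v}\leq2\|\zeta\|$.
\item[\rm(b)] $P_w$ conjugates the local flow of $Y_w$ to $\hphi$.
\item[\rm(c)] If $w'=P_w(v)$, then $P_{w'}=P_w\circ T_{w,v}$. The map $T_{w,v}$ is an isometric embedding for the metrics above. It is $2$-Lipschitz for the Euclidean norms, and $DT_{w,v}=\id+O(\|v\|)$.
\end{enumerate}
Moreover, if $u\in\widehat\cN_w$ and $\|\hpsi_r(u)\|<\beta_X$ for all $r$ between $0$ and $t$, then
\begin{equation}\label{e.shadow}
P_{\hphi_t(w)}(\hpsi_t(u))=\hphi_{\theta_u(t)}(P_w(u)).
\end{equation}
\end{Lemma}
\begin{proof}
We begin with the estimates. We have
$$DE(v)=D\exp_x(sv)=\id+O(\|v\|),\qquad V(v)=e+O(\|v\|),\qquad DV=O(1).$$
So on a small ball, $v\mapsto(E(v),\|V(v)\|)$ is a uniformly bi-Lipschitz embedding into a small neighborhood of the identity of $\mathbb G$. The orbit maps $\mathbb G\to Z$ are immersions and $Z$ is compact, so they are uniformly bi-Lipschitz embeddings of such a neighborhood. The other components of $P_w$ are uniformly Lipschitz. This proves (a), except that the values lie in $\widehat M$. Next,
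$$DT_{w,v}(u)=\|V(v)\|\,D(\exp_x^{-1}\circ\exp_{x_v})\big(s\|V(v)\|u\big).$$
This is $\id+O(\|v\|)$, because the distance from $x$ to $x_v$ is $O(\|v\|)$.

Suppose now that $w=i(x)$. Then $x_v=\chi_x(v)$, $V(v)=X(x_v)/s$ and $E(v)=(x_v-x)/s$. In particular $x_v$ is regular, and~\eqref{e.Gamma} gives
\begin{equation}\label{e.plaque}
P_{i(x)}=i\circ\chi_x.
\end{equation}
Since $s\|V(v)\|=\|X(x_v)\|$, we also have $T_{w,v}=\chi_x^{-1}\circ\chi_{x_v}$, and $|\cdot|_{w,v}$ is the pull-back of $g/\|X\|^2$ by $\chi_x$. Recall that $Y_w$ is the pull-back of $X$. The remaining assertions of (a), (b), (c) follow for such $w$, and~\eqref{e.shadow} is Proposition~\ref{p.meaning}(a).

These assertions pass to the limit, since all the objects involved are continuous in $w$ and $\widehat M$ is closed. As $i(M_\reg)$ is dense in $\widehat M$, the lemma follows.
\end{proof}

\subsection{Proof of the Main Theorem (item 3)}
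From now on the plaques are restricted to the open balls $B(0,\beta_2)$. If $P_w(v)=P_{w''}(v'')$, then by Lemma~\ref{l.plaques}(c) the map $P_{w''}^{-1}\circ P_w$ is defined near $v$ and equals $T_{w'',v''}\circ T_{w,v}^{-1}$. Hence the plaques form a $d$-dimensional atlas on the set $\widehat M$. Its topology is finer than the one induced by $W$, so it is Hausdorff. The \emph{leaves} are its connected components. By (c) they carry a Riemannian metric. By (b) they are invariant, and $\hphi$ is generated on them by a unit $C^k$ vector field.

Let us check the local product structure. Near $w\in\widehat M$, choose smooth coordinates $\RR^d\times\RR^m$ on $W$, centered at $w$, whose first factor is tangent to $P_w$. The plaques vary continuously. So there is a ball $\Delta\subset\RR^d$ around $0$ such that, for each $w'\in\widehat M$ near $w$, a neighborhood of $w'$ in its plaque is the graph of a $C^k$ map $f_{w'}\colon\Delta\to\RR^m$, which depends continuously on $w'$. The set where two such maps agree is closed, and it is open by (c). Their graphs are thus equal or disjoint. Indexing them by their points above $0\in\Delta$ gives a lamination chart.

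By~\eqref{e.plaque}, the plaque at a point of $i(M_\reg)$ lies in $i(M_\reg)$. If $p(w)$ is a singularity, then $s=0$ and the plaque at $w$ lies in $p^{-1}(p(w))$. Hence $i(M_\reg)$ is a union of leaves. By~\eqref{e.plaque} again, $i$ is an isometry for $g/\|X\|^2$. \qed
\medskip

On a leaf above a singularity $\sigma$, the changes of charts are the affine maps $u\mapsto v+\|V(v)\|u$, and the vector field is affine with linear part $DX(\sigma)$.

\subsection{The \emph{leafwise distance} $d_\cF$}
Let $d_\cF$ be the Riemannian distance inside each leaf, and $+\infty$ between different leaves. By Lemma~\ref{l.plaques}(a), a path starting at $w$ has length at least $r/2$ when it first reaches the image by $P_w$ of the sphere of radius $r<\beta_2$. Hence the open $d_\cF$-ball of radius $\beta_2/2$ at $w$ lies in the plaque, and
\begin{equation}\label{e.distance}
\tfrac12\|v\|\leq d_\cF(w,P_w(v))\leq2\|v\|,\qquad d_\cF(w,\hphi_t(w))\leq|t|,\qquad d_W=O(d_\cF).
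\end{equation}
The map $(w,v)\mapsto(w,P_w(v))$ is continuous and injective on the compact set of pairs with $w\in\widehat M$ and $\|v\|\leq\beta_2/2$. So on the pairs with $d_\cF(w,w')\leq\beta_2/4$, the vector $P_w^{-1}(w')$ is a continuous function of $(w,w')$ for the topology of $W\times W$.

\section{Identifications}\label{s.ident}

We recall the axioms of~\cite[Definition 7.1]{CY}, written for a distance $D$ as in Definition~\ref{d.ident}. Let ${\rm Lip}_{1+\rho}$ be the set of increasing homeomorphisms $\theta$ of $\RR$ such that $\theta$ and $\theta^{-1}$ have Lipschitz constants less than $1+\rho$.

\begin{Definition}\label{d.compatible}
An identification $\hh$ on $(U,D)$ is \emph{compatible} with a local fibered flow $\psi$ over $\varphi$ if the following hold.
\begin{itemize}
\item[--] \emph{No small period.} For each $\varkappa>0$ there is $r>0$ such that $x\in\overline U$, $|t|\leq2$ and $D(x,\varphi_t(x))<r$ imply $|t|<\varkappa$.
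\item[--] \emph{Local injectivity.} For each $\delta>0$ there is $\beta>0$ such that, if $x,y\in U$, $D(x,y)<r_0$ and $\|\hh_{y,x}(0)\|\leq\beta$, then $D(\varphi_t(y),x)\leq\delta$ for some $|t|\leq1/4$.
\item[--] \emph{Local invariance.} If $x,y\in U$, $|t|\leq2$, and both $y$ and $\varphi_t(y)$ are $r_0$-close to $x$, then $\hh_{\varphi_t(y),x}\circ\psi_t=\hh_{y,x}$ on $B(0,\beta_0)\subset\cN_y$.
\item[--] \emph{Global invariance.} For all $\delta,\rho>0$ there are $r,\beta>0$ as follows. Let $y,y'\in U$ with $D(y,y')<r$, let $u'\in\cN_{y'}$ and $u=\hh_{y',y}(u')$. Let $J,J'$ be intervals containing $0$ such that $\|\psi_t(u)\|<\beta$ on $J$ and $\|\psi_t(u')\|<\beta$ on $J'$. Then there is $\theta\in{\rm Lip}_{1+\rho}$ with $\theta(0)=0$ such that, on $J_0=J\cap\theta^{-1}(J')$:
\begin{enumerate}
\item $D(\varphi_t(y),\varphi_{\theta(t)}(y'))<\delta$;
\item if $v\in\cN_y$ satisfies $\|\psi_t(v)\|<\beta$ on $J_0$, and $v'=\hh_{y,y'}(v)$, then $\|\psi_{\theta(t)}(v')\|<\delta$, and
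$\hh_{\varphi_{\theta(t)}(y'),\varphi_t(y)}(\psi_{\theta(t)}(v'))=\psi_t(v)$ whenever $\varphi_t(y)\in U$.
\end{enumerate}
\end{itemize}
\end{Definition}

The Global invariance is not affected by a change of time $t\mapsto Ct$ with $C\neq0$: it suffices to conjugate $\theta$ by this map.

\section{Existence of identifications}\label{s.existence}

This section proves item~4. All base points belong to $\widehat M$.

\subsection{Construction along the leaves}
Let $\beta_3=\min(\beta_1,\beta_2/4)$. By Lemmas~\ref{l.box} and~\ref{l.plaques}, the map
\begin{equation}\label{e.injective}
(u,t)\mapsto\hphi_t(P_w(u))=P_w(F_w(u+te))\quad\text{is injective for }u\in\widehat\cN_w,\ \|u\|,|t|\leq\beta_3.
\end{equation}

Let $w,w'$ and $u\in\widehat\cN_{w'}$ be such that $\ell:=d_\cF(w,w')+\|u\|<\beta_3/2$. Write $w'=P_w(v)$. Then $\|T_{w,v}(u)\|\leq2\ell<\beta_1$, so we may define $h_{w',w}(u)\in\widehat\cN_w$ and $\tau\in\RR$ by
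$$F_w^{-1}(T_{w,v}(u))=h_{w',w}(u)+\tau e.$$
The same lemmas give
\begin{equation}\label{e.holonomy}
P_{w'}(u)=\hphi_\tau\big(P_w(h_{w',w}(u))\big),\qquad|\tau|\leq4\ell,\qquad\|h_{w',w}(u)\|\leq4\ell,
\end{equation}
and $Dh_{w',w}(u)=Q_w+O(\ell)$ on $\widehat\cN_{w'}$. The $C^k$ maps $h_{w',w}$ form a continuous family for the topology of $W\times W$.

Let $b<\min(1,\beta_3/8)$ be a small uniform constant. For $d_\cF(w,w')\leq b^2$ and all $u\in\widehat\cN_{w'}$, we set
$$\hh_{w',w}(u)=Q_wu+\kappa(\|u\|/b)\,\big(h_{w',w}(u)-Q_wu\big).$$
On the ball $\|u\|\leq2b$, the map $h_{w',w}-Q_w$ has derivative $O(b)$ and norm $O(b^2)$. Hence $D\hh_{w',w}=Q_w+O(b)$ everywhere. Since $Q_w-Q_{w'}=O(b^2)$, the restriction $Q_w\colon\widehat\cN_{w'}\to\widehat\cN_w$ has an inverse of norm at most $2$. We fix $b$ so small that $\|D\hh_{w',w}-Q_w\|\leq1/4$. Then $\hh_{w',w}$ is a $C^k$ diffeomorphism from $\widehat\cN_{w'}$ onto $\widehat\cN_w$, equal to $h_{w',w}$ for $\|u\|\leq b$.

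Fix a uniform $\eta\leq b^2/100$ such that $\|\hpsi_t(u)\|\leq2\eta$ and $|\theta_u(t)|\leq2\eta$ whenever $\|u\|,|t|\leq\eta$.

\begin{Lemma}\label{l.cocycle}
If $w,w',w''$ are at mutual $d_\cF$-distances at most $\eta$, and if $u\in\widehat\cN_w$ and $\|u\|,|t|\leq\eta$, then
$$\hh_{w',w''}\circ\hh_{w,w'}(u)=\hh_{w,w''}(u)\qquad\text{and}\qquad\hpsi_t(u)=\hh_{w,\hphi_t(w)}(u).$$
In particular $\hh_{w,w}(u)=u$.
\end{Lemma}
\begin{proof}
Applying~\eqref{e.holonomy} twice, we get $P_w(u)=\hphi_\tau(P_{w''}(u''))$ with $u''=\hh_{w',w''}\circ\hh_{w,w'}(u)$, $\|u''\|\leq36\eta$ and $|\tau|\leq44\eta$. Applying it once, we get a relation of the same form with $\hh_{w,w''}(u)$ in place of $u''$. The two vectors are equal by~\eqref{e.injective}.

By~\eqref{e.shadow}, $P_w(u)=\hphi_{-\theta_u(t)}(P_{\hphi_t(w)}(\hpsi_t(u)))$. Comparing with~\eqref{e.holonomy} in the same way gives the second identity.
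\end{proof}

We choose
$$C=\eta/2,\qquad r_0=\beta_0=C/16.$$
By Lemma~\ref{l.cocycle}, $\hh$ is a $C^k$ identification on $(\widehat M,d_\cF)$. We check the first three axioms for the flow $(\hpsi_{Ct})_{t\in\RR}$.

\emph{No small period.} For $|t|\leq2$ we have $\hphi_{Ct}(w)=P_w(F_w(Cte))$. By~\eqref{e.distance} and Lemma~\ref{l.box}, $d_\cF(w,\hphi_{Ct}(w))\geq C|t|/4$.

\emph{Local injectivity.} Let $d_\cF(w,w')<r_0$. By~\eqref{e.holonomy} with $u=0$, there is $|\tau|\leq4r_0=C/4$ such that $\hphi_{-\tau}(w')=P_w(\hh_{w',w}(0))$. This point is at distance at most $2\|\hh_{w',w}(0)\|$ from $w$.

\emph{Local invariance.} Let $|t|\leq2$, and let $w'$ and $w''=\hphi_{Ct}(w')$ be $r_0$-close to $w$. On $B(0,\beta_0)$, Lemma~\ref{l.cocycle} gives $\hh_{w'',w}\circ\hpsi_{Ct}=\hh_{w'',w}\circ\hh_{w',w''}=\hh_{w',w}$.

\subsection{Global invariance}
We may work with the original time. Given $\delta,\rho>0$, we take $r=\beta=\varepsilon$, where $52\varepsilon<\min(\delta,\eta)$ and $\varepsilon$ is small in terms of $\rho$. Let $y,y',u,u',J,J'$ be as in Definition~\ref{d.compatible}. By~\eqref{e.holonomy},
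$$P_{y'}(u')=\hphi_\tau(P_y(u))\qquad\text{with }|\tau|\leq8\varepsilon.$$
By~\eqref{e.estimates}, the functions $\theta_u$ on $J$ and $\theta_{u'}$ on $J'$ have derivative $1+O(\varepsilon)$. We extend them to $\RR$ with slope $1$ and set $\theta=\theta_{u'}^{-1}\circ\theta_u$. Then $\theta(0)=0$ and $\theta\in{\rm Lip}_{1+\rho}$.

Write $y_t=\hphi_t(y)$ and $y'_t=\hphi_{\theta(t)}(y')$. For $t\in J_0$, relation~\eqref{e.shadow} gives
$$P_{y'_t}(\hpsi_{\theta(t)}(u'))=\hphi_{\theta_u(t)+\tau}(P_y(u))=\hphi_\tau\big(P_{y_t}(\hpsi_t(u))\big).$$
By~\eqref{e.distance}, $d_\cF(y_t,y'_t)\leq2\varepsilon+8\varepsilon+2\varepsilon=12\varepsilon$. This is the first part.

Let $v,v'$ be as in the second part. For $t\in J_0$, put $v_t=\hpsi_t(v)$ and $v'_t=\hh_{y_t,y'_t}(v_t)$. By~\eqref{e.holonomy}, $\|v'_t\|\leq52\varepsilon$. If $t,t_1\in J_0$ are close enough, the four points $y_t,y_{t_1},y'_t,y'_{t_1}$ are mutually $\eta$-close, and Lemma~\ref{l.cocycle} gives
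$$v'_t=\hh_{y_t,y'_t}\circ\hh_{y_{t_1},y_t}(v_{t_1})=\hh_{y_{t_1},y'_t}(v_{t_1})=\hh_{y'_{t_1},y'_t}(v'_{t_1})=\hpsi_{\theta(t)-\theta(t_1)}(v'_{t_1}).$$
So $t\mapsto\hpsi_{-\theta(t)}(v'_t)$ is locally constant on the interval $J_0$, and it equals $v'$ at $t=0$. Therefore $\hpsi_{\theta(t)}(v')=v'_t$. This vector has norm less than $\delta$, and $\hh_{y'_t,y_t}(v'_t)=v_t$ by Lemma~\ref{l.cocycle}. The compatibility on $(\widehat M,d_\cF)$ is proved, with uniform constants.

\subsection{End of the proof of the Main Theorem}
Let $\widehat U\subset\widehat\Lambda$ be an open set whose closure $S$ is contained in $i(\Lambda_\reg)$. The set $i(M_\reg)$ is open in $\widehat M$, and on it both $d_W$ and $d_\cF$ induce the topology of $M_\reg$. Since $S$ is compact, for each $r>0$ there is $r'>0$ such that
$$w\in S,\quad w'\in\widehat M,\quad d_W(w,w')<r'\qquad\Longrightarrow\qquad d_\cF(w,w')<r.$$
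In Definitions~\ref{d.ident} and~\ref{d.compatible}, every assumption involving $D$ is an upper bound on the distance to a point of $S$. After reducing $r_0$ and $r$, the assumptions for $d_W$ thus imply those for $d_\cF$. Every conclusion involving $D$ is also an upper bound, with an arbitrary $\delta$, and $d_W=O(d_\cF)$. Hence $\hh$ is a compatible identification on $(\widehat U,d_W)$, with the same constant $C$. \qed

\section{An obstruction to global identifications}

We finally use the fibered flow above the singularities to prove Theorem~\ref{t.obstruction}. At a singularity $\sigma$, we call a unit vector $e\in T_\sigma M$ \emph{maximal} if there is $L_0\geq1$ such that
$$\|\Phi_t(\sigma)\|\leq L_0\|\Phi_te\|\qquad\text{for all }t\geq0.$$
Above such a vector the $0$-section is Lyapunov stable.

\begin{Lemma}\label{l.stable}
Let $\xi=(\sigma,e)$ with $e$ maximal, and let $u\in\widetilde\cN_\xi$ with $\|u\|\leq\beta_1/(4L_0)$. Then $\|\tpsi_t(u)\|\leq2L_0\|u\|$ for all $t\geq0$.
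\end{Lemma}
\begin{proof}
Put $u_t=\tpsi_t(u)$ and $\zeta_t=u_t-(\theta_u(t)-t)e_t$, so that $\|u_t\|\leq\|\zeta_t\|$. As long as $\|\zeta_t\|\leq\beta_1$, Proposition~\ref{p.meaning}(b) gives $F_{\xi_t}(\zeta_t)=\Phi_tu/a_t$. By Lemma~\ref{l.box} we then have $\|\zeta_t\|\leq2L_0\|u\|\leq\beta_1/2$. By continuity this holds for all $t\geq0$.
\end{proof}

\begin{Proposition}\label{p.obstruction}
Let $\Lambda$ be a compact invariant set and let $(y_m)$ be a sequence in $\Lambda_\reg$ such that:
\begin{itemize}
\item[--] $\ti(y_m)$ converges to $\xi=(\sigma,e)$, where $\sigma$ is a singularity and $e$ is maximal;
\item[--] the forward orbits of the $y_m$ all meet a compact set $S\subset\Lambda_\reg$.
\end{itemize}
Then, in any compact model $(K,\psi')$ over $\Lambda$, no identification on $U=K$, for the metric $D$ of $K$, satisfies the Global invariance.
\end{Proposition}
\begin{proof}
The set $K_\infty=K\setminus i'(\Lambda_\reg)$ is compact and invariant. After extraction, $i'(y_m)$ converges to a point $y$. It lies in $K_\infty$, since $i'$ is an embedding and $y_m\to\sigma$.

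We claim that for all $v\in\cN'_y$ close enough to $0$,
\begin{equation}\label{e.stable}
\|\psi'_t(v)\|\leq3L_0\|v\|\qquad\text{for all }t\geq0.
\end{equation}
We may assume $v\neq0$. Choose $v_m\in\cN_{y_m}$ with $I'v_m\to v$. Along a subsequence, $v_m$ converges to a vector of $\widetilde\cN_\xi$ of norm $\|v\|$. Fix $T>0$. By Lemma~\ref{l.stable} and the continuity of $\tpsi$, we have $\|\tpsi_t(v_m)\|\leq3L_0\|v\|$ on $[0,T]$ for large $m$ in this subsequence. Suppose that $3L_0\|v\|$ is less than $\beta(1)$, than the constant in the definition of the model, and than the constant of Definition~\ref{d.flow} for $\psi'$. This condition does not involve $T$. An induction on the integer part of $t$ gives $\psi'_t(I'v_m)=I'\tpsi_t(v_m)$ on $[0,T]$. Letting $m\to\infty$ proves~\eqref{e.stable}.

Suppose that an identification $\hh$ on $K$ satisfies the Global invariance. Let $\delta>0$ be the distance between $K_\infty$ and $i'(S)$, let $\rho=1$, and let $r,\beta$ be the associated constants. We have $\hh_{y,y}\circ\hh_{y,y}(0)=\hh_{y,y}(0)$, hence $\hh_{y,y}(0)=0$. For large $m$ the point $y'=i'(y_m)$ is $r$-close to $y$, and by continuity $u=\hh_{y',y}(0)$ is as close to $0$ as we wish. By~\eqref{e.stable}, $\|\psi'_t(u)\|<\beta$ for all $t\geq0$.

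We apply the Global invariance with $u'=0$ and $J=J'=[0,\infty)$. Since $\theta$ maps $[0,\infty)$ onto itself, each point of the forward orbit of $y'$ is at distance less than $\delta$ from the orbit of $y$, which lies in $K_\infty$. This is a contradiction, since the forward orbit of $y'$ meets $i'(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.obstruction}]
Reversing the time if necessary, we treat the unstable case. Let $A=DX(\sigma)$, and let $E^u\neq\{0\}$ be the sum of the generalized eigenspaces for the eigenvalues with positive real part. By the strong unstable manifold theorem~\cite{HPS}, there is a closed $C^1$ disc, tangent to $E^u$ at $\sigma$, to which $X$ is tangent and on which $\sigma$ is a source. By assumption it lies in $\Lambda$. If the disc is chosen small enough, its points other than $\sigma$ are regular and their forward orbits reach its boundary $S$.

Let $\alpha>0$ be the largest real part of an eigenvalue of $A$. Let $q$ be the largest size of a complex Jordan block for the eigenvalues with real part $\alpha$. For $t\geq0$, the norm $\|\Phi_t(\sigma)\|$ is bounded by a multiple of $(1+t)^{q-1}\exp(\alpha t)$. If $e$ is the normalized last basis vector of a corresponding real Jordan block, then $\|\Phi_te\|$ is bounded from below by a positive multiple of the same function. So $e\in E^u$ is maximal.

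Since $A$ is invertible on $E^u$, we can write $e=Av$ with $v\in E^u$. In a chart centered at $\sigma$, the disc contains points $y_m=v/m+o(1/m)$. They satisfy $X(y_m)=e/m+o(1/m)$, so $\ti(y_m)\to(\sigma,e)$. Proposition~\ref{p.obstruction} applies. As the Global invariance does not depend on $C$, the theorem follows.
\end{proof}

\begin{Remark}\label{r.rotation}
The mere presence of a singularity is not an obstruction. Let $X$ generate the rotation of period $2\pi$ of the round sphere $S^2$. Colatitude and longitude $(x_1,x_2)$ embed the regular set in the flat cylinder $K=[0,\pi]\times\RR/2\pi\mathbb Z$. In the trivialization of $\cN$ by $\partial/\partial x_1$, the maps $\psi^*_t$ are the identity. So $K\times\RR$, with $\psi'_t=\id$ on the fibers, is a compact model. The translations $\hh_{y,x}(u)=u+y_1-x_1$ form an identification on all of $K$. It satisfies the four axioms, with $r_0=1/4$ and $\theta=\id$.
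\end{Remark}

\begin{thebibliography}{BCLLY}

\bibitem[AB]{AB} J. A. \'Alvarez L\'opez and R. Barral Lij\'o, Bounded geometry and leaves. ArXiv:1504.06835.

\bibitem[BCLLY]{BCLLY} J. Buzzi, S. Crovisier, Y. Lima, C. Luo and D. Yang, Symbolic dynamics for non-uniformly hyperbolic flows. ArXiv:2608.14095.

\bibitem[CY1]{CY0} S. Crovisier and D. Yang, Homoclinic tangencies and singular hyperbolicity for three-dimensional vector fields. ArXiv:1702.05994.

\bibitem[CY2]{CY} S. Crovisier and D. Yang, On the nonlinear Poincar\'e flow. ArXiv:2311.13306.

\bibitem[GY]{GY} S. Gan and D. Yang, Morse-Smale systems and horseshoes for three dimensional singular flows. \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{51} (2018), 39--112.

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant manifolds}. Lecture Notes in Mathematics \textbf{583}, Springer (1977).

\bibitem[LGW]{LGW} M. Li, S. Gan and L. Wen, Robustly transitive singular sets via approach of an extended linear Poincar\'e flow. \emph{Discrete Contin. Dyn. Syst.} \textbf{13} (2005), 239--269.

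\bibitem[LL]{LL} M. Li and X. Liu, Thermodynamic formalism for singular flows. ArXiv:2604.26936.

\bibitem[Li$_1$]{L1} S. Liao, Standard systems of differential equations. \emph{Acta Math. Sinica} \textbf{17} (1974), 100--109, 175--196, 270--295.

\bibitem[Li$_2$]{L2} S. Liao, On $(\eta,d)$-contractible orbits of vector fields. \emph{Systems Science and Mathematical Sciences} \textbf{2} (1989), 193--227.

\bibitem[N]{N} J. Nash, The imbedding problem for Riemannian manifolds. \emph{Ann. of Math.} \textbf{63} (1956), 20--63.

\bibitem[WW]{WW} X. Wen and L. Wen, A rescaled expansiveness for flows. ArXiv:1706.09702.

\bibitem[X]{X} Q. Xiao, Rescaled Poincar\'e map via blowup of singularities. ArXiv:1709.06241.

\end{thebibliography}
\end{document}
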